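\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}

\newcommand{\FF}{\mathbb F}
\newcommand{\pg}{\textnormal{PG}}
\newcommand{\ma}{\mathcal A}

\title{A short proof that long additive MDS codes with \\ three linear projections are linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $C$ be an $\FF_q$-linear $(n,q^{hk},n-k+1)_{q^h}$ MDS code.
Adriaensen and Ball proved that if $k=3$, $h \in \{2,3\}$, $n$ is large enough, and three projections of $C$ are equivalent to linear codes, then so is $C$.
We give a short proof using only linear algebra and the Galois theory of finite fields.
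It works for every $h$, as soon as $n \geq \max\{q^{h-1},2q-1\}+3$.
We also obtain their companion theorem for $k \geq 4$ in a few lines.
As a consequence, a pseudo-oval with three Desarguesian projections lies in a Desarguesian spread, for all $q$ and $h$.
\end{abstract}

\section{Introduction}

An MDS code has the largest size that its length, alphabet and minimum distance allow under the Singleton bound.
The best known examples, the Reed-Solomon codes, are linear, and much of the theory concerns linear codes, see the survey \cite{BL19}.
Additive codes form a wider class, and it is natural to ask when an additive MDS code is a linear code in disguise.
Length alone does not decide this.
For fixed $h \geq 2$ and $k$, and large $q$, there are additive MDS codes of size $q^{hk}$ over $\FF_{q^h}$, of length roughly $q^h/h$, which are not equivalent to linear codes \cite{PS26}.

Ball, Gamboa, and Lavrauw \cite{BGL23}, and then Adriaensen and Ball \cite{AB23}, showed that linearity can be detected from a few projections of the code.
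The aim of this paper is to give a simpler proof of the two main theorems of \cite{AB23}.
We fix notation in \S \ref{SecPrel}, and discuss earlier work and a geometric consequence in \S \ref{SecGeom}.
The following theorems are proved in \S \ref{SecMain}, which relies only on \S \ref{SecPrel}.

\begin{thm}
 \label{ThmThree}
 Consider an $\FF_q$-linear $(n,q^{3h},n-2)_{q^h}$ MDS code $C$, where either
 \begin{enumerate}
  \item $h=2$ and $n \geq 2q+2$, or
  \item $h \geq 3$ and $n \geq q^{h-1}+3$.
 \end{enumerate}
 If the projections of $C$ from three distinct positions are equivalent to linear codes, then $C$ is equivalent to a linear code.
\end{thm}

\begin{thm}
 \label{ThmLarge}
 Consider an $\FF_q$-linear $(n,q^{hk},n-k+1)_{q^h}$ MDS code $C$ with $k \geq 4$.
 Let $A$ and $B$ be disjoint sets of positions with $|A|+|B| \leq k-2$, and assume that projecting $C$ from either set gives a code equivalent to a linear code.
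 Then $C$ is equivalent to an $\FF_{q^s}$-linear code, where $s$ divides $h$ and $q^s > n-k$.
 In particular,
 \begin{enumerate}
  \item $s>1$ if $n \geq q+k$,
  \item $s=h$ if $n \geq q^e+k$, where $e$ is the largest proper divisor of $h$.
 \end{enumerate}
\end{thm}

Theorem \ref{ThmThree} contains \cite[Theorem 1.1]{AB23}, which covers $h=2$ with $n \geq 2q+3$, and $h=3$ with $n \geq q^2+3+\delta_{2,q}$.
Theorem \ref{ThmLarge} contains \cite[Theorem 1.2]{AB23}, where the two conditions on $n$ are strict inequalities.
The refined version \cite[Theorem 5.7]{AB23} is recovered in Remark \ref{RmkRefined}.

The difficulty lies in the case $k=3$.
As in \cite{AB23}, the three projections give many solutions of an equation $ab=c$, with $a$, $b$, $c$ taken from three conjugate fields of $\FF_q$-linear maps.
In \cite{AB23} this equation is studied through the coefficients of linearised polynomials, using Dickson matrices, two counts of roots of polynomials, and a combinatorial expansion of determinants.
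We replace all of this by one observation: the last two fields have the same span over the first, and this span is a ring.
A single comparison of coefficients in that ring finishes the proof.

\section{Preliminaries}
 \label{SecPrel}

Throughout, $h \geq 2$, $n>k$, and $F = \FF_{q^h}$.
Let $R$ be the ring of $\FF_q$-linear maps $F \to F$, with composition as its product.
We identify $a \in F$ with the map $x \mapsto ax$, so that $F$ is a subring of $R$ and $R$ is a left vector space over $F$.
Write $\varphi$ for the map $x \mapsto x^q$.
Every element of $R$ is given by a unique linearised polynomial of degree at most $q^{h-1}$, which means that $1, \varphi, \dots, \varphi^{h-1}$ is an $F$-basis of $R$.

\begin{df}
 A \emph{Singer field} is a subring of $R$ of the form $gFg^{-1}$, with $g \in R$ invertible.
\end{df}

A Singer field has order $q^h$ and contains $\FF_q$.
It also contains every element of $R$ that commutes with all of its elements.
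For $F$ this says that an $F$-linear map $F \to F$ is multiplication by a scalar, and the general case follows by conjugation.

Let $E$ be a subfield of $F$.
A code $C \subseteq F^n$ is \emph{$E$-linear} if it is an $E$-subspace, and \emph{linear} if it is $F$-linear.
An $\FF_q$-linear code of size $q^{hk}$ is an $(n,q^{hk},n-k+1)_{q^h}$ \emph{MDS code} if every non-zero codeword has at most $k-1$ zero entries.
Two $\FF_q$-linear codes are \emph{equivalent} if one is turned into the other by reordering the positions and applying an invertible element of $R$ in each position, where this element may depend on the position.

\begin{df}
 The \emph{projection} of $C$ from a set $J$ of positions is obtained by keeping the codewords which vanish on $J$, and deleting the positions in $J$.
\end{df}

Equivalent codes have equivalent projections from corresponding sets of positions, so the hypotheses of both theorems are invariant under equivalence.

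\section{Pseudo-arcs with Desarguesian projections}
 \label{SecGeom}

A set $\ma$ of $(h-1)$-spaces of $\pg(kh-1,q)$ is a \emph{pseudo-arc} if any $k$ of its members span the whole space.
For $k=3$ and $|\ma| = q^h+1$ it is a \emph{pseudo-oval}.
We call $\ma$ \emph{Desarguesian} if it lies in a Desarguesian spread, that is, if it arises from a set of points of $\pg(k-1,q^h)$ by field reduction.
Pseudo-arcs of size $n$ correspond to $\FF_q$-linear $(n,q^{hk},n-k+1)_{q^h}$ MDS codes.
Projecting $\ma$ from a member corresponds to projecting the code from a position, and $\ma$ is Desarguesian precisely when the code is equivalent to a linear one, see \cite{BGL23} and \cite[\S 3]{AB23}.

Besides \cite{AB23}, the closest earlier results for $k=3$ are the following.
The first extends a theorem of Casse, Thas, and Wild \cite{CTW85}.

\begin{res}[{\cite{PV13}}]
 Let $q$ be odd, and let $\ma$ be a pseudo-arc in $\pg(3h-1,q)$, larger than every arc of $\pg(2,q^h)$ that does not lie on a conic.
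 If one projection of $\ma$ is Desarguesian, so is $\ma$.
\end{res}

\begin{res}[{\cite{RV15a,Tha19}}]
 \label{ResEven}
 Let $q>2$ be even and let $h$ be prime.
 A pseudo-oval in $\pg(3h-1,q)$ is Desarguesian if its projection from each of its members is.
\end{res}

\begin{res}[{\cite{BGL23}}]
 A pseudo-arc of at least $q+3$ lines in $\pg(5,q)$ with four Desarguesian projections is Desarguesian.
\end{res}

Refinements of Result \ref{ResEven} are surveyed by Hirschfeld and Thas \cite[\S 7.1]{HT25}.
They ask what happens if $h$ is not prime, or if fewer projections are assumed to be Desarguesian \cite[Open problem 5]{HT25}.
Since $q^h+1$ meets the bound of Theorem \ref{ThmThree} whenever $q^h>4$, we obtain a partial answer.

\begin{cor}
 Let $q^h>4$.
 A pseudo-oval in $\pg(3h-1,q)$ is Desarguesian if its projections from three of its members are.
\end{cor}

The restriction $q^h>4$ can be dropped by Remark \ref{RmkFour}.
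Our argument does not settle the case of only one or two Desarguesian projections.

For $k \geq 4$, the idea of comparing two projections on their common part is used in \cite{AB23}, and earlier by Rottey and Van de Voorde \cite{RV15b} for pseudo-caps.
We follow it here.
The intersection of two Singer fields plays the role of the intersection of two Desarguesian spreads, which is described geometrically in \cite{CMPSS26}.

\section{Proof of the main theorems}
 \label{SecMain}

Let $C$ be an $\FF_q$-linear $(n,q^{hk},n-k+1)_{q^h}$ MDS code.
Restriction to the first $k$ positions is injective on $C$, hence a bijection onto $F^k$.
So there are $f_{ij} \in R$ such that $C$ consists of the vectors $(x_1,\dots,x_n)$ with
\begin{equation}
 \label{EqForm}
 x_i = \sum_{j=1}^k f_{ij}(x_j) \qquad \text{for all } i \in [k+1,n].
\end{equation}
Each $f_{ij}$ is invertible, as a non-zero element of its kernel would give a non-zero codeword with $k$ zeros.
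A code of the form (\ref{EqForm}) is linear over a subfield $E \supseteq \FF_q$ of $F$ exactly when all $f_{ij}$ commute with $E$.
In particular, it is linear exactly when all $f_{ij}$ lie in $F$.

Apply $f_{k+1,j}$ in each position $j \leq k$, and then the inverse of the new $f_{i1}$ in each position $i>k$.
This brings $C$ into the \emph{standard form} of \cite{AB23}, in which
\[
 f_{k+1,j} = f_{i1} = 1 \qquad \text{for all } i \text{ and } j.
\]
Applying one map $g^{-1}$ in all positions replaces each $f_{ij}$ by $g^{-1}f_{ij}g$ and preserves the standard form.
We can therefore move any one Singer field to $F$.

The second part of the next lemma is a variant of \cite[Lemma 5.2]{AB23}.

\begin{lm}
 \label{LmRatio}
 Let $C$ be in standard form, and let $l \in [1,k]$.
 \begin{enumerate}
  \item For each $j \in [1,k] \setminus \{l\}$, the $n-k$ maps $f_{il}^{-1}f_{ij}$, $i \in [k+1,n]$, are distinct.
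  \item Suppose that the projection of $C$ from $J \subseteq [1,k] \setminus \{l\}$ is equivalent to a linear code.
  Then one Singer field contains $f_{il}^{-1}f_{ij}$ for all $i \in [k+1,n]$ and all $j \in [1,k] \setminus J$.
 \end{enumerate}
\end{lm}

\begin{proof}
(1) Suppose that two indices $i \neq i'$ give the same map $w$.
Take $x_j=1$, $x_l=-w(1)$, and zeros in the other $k-2$ positions of $[1,k]$.
The resulting non-zero codeword also vanishes in positions $i$ and $i'$, so it has $k$ zeros, a contradiction.

(2) The projection is given by (\ref{EqForm}) with the terms $j \in J$ left out.
Reordering positions has no effect on linearity, so the projection becomes linear on applying a suitable $g_p^{-1}$ in each position $p \notin J$.
This means that $g_i^{-1}f_{ij}g_j \in F^*$ for all $i>k$ and $j \in [1,k] \setminus J$.
Hence
\[
 f_{il}^{-1}f_{ij} \in g_l F^* g_j^{-1}.
\]
Taking $i=k+1$ gives $g_j \in g_lF^*$, so the right-hand side equals $g_lF^*g_l^{-1}$.
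\end{proof}

\subsection{The case $k \geq 4$}

\begin{proof}[Proof of Theorem \ref{ThmLarge}]
Order the positions so that $A \cup B \subseteq [3,k]$, and put $C$ in standard form.
By Lemma \ref{LmRatio}(2) with $l=1$, the $f_{ij}$ with $j \notin A$ lie in one Singer field, which we may take to be $F$, and those with $j \notin B$ lie in a Singer field $L$.
Let $E = F \cap L$, a subfield $\FF_{q^s}$ of $F$.

Since $A$ and $B$ are disjoint, every $f_{ij}$ lies in $F$ or in $L$, and therefore commutes with $E$.
Thus $C$ is $E$-linear.
By Lemma \ref{LmRatio}(1), the maps $f_{i2}$ are $n-k$ distinct non-zero elements of $E$, so $q^s > n-k$.
\end{proof}

\begin{rmk}
 \label{RmkRefined}
 Put $t = |A \cup B|$ and $\kappa = k-t \geq 2$, and write $n_Q(\kappa)$ for the largest length of a linear MDS code of dimension $\kappa$ over $\FF_Q$.
 In the proof above, $f_{ij} \in E$ whenever $j \notin A \cup B$.
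 So the words of the projection from $A \cup B$ that have all entries in $E$ form a linear MDS code over $E$, of length $n-t$ and dimension $\kappa$.
 This gives
 \[
  n \leq t + n_{q^s}(\kappa).
 \]
 Moreover, $n_{q^s}(\kappa)$ is non-decreasing in $s$.
 To see this, recall the classical bounds $n_Q(\kappa)=\kappa+1$ for $\kappa \geq Q$, and $Q+1 \leq n_Q(\kappa) \leq Q+\kappa-1$ for $2 \leq \kappa<Q$, see \cite{BL19}.
 If $Q' \geq 2Q$, they give $n_Q(\kappa) = \kappa+1 \leq n_{Q'}(\kappa)$ in the first case, and $n_Q(\kappa) < 2Q < n_{Q'}(\kappa)$ in the second.

 Therefore $s>1$ if $n > t+n_q(\kappa)$, and $s=h$ if $n > t+n_{q^e}(\kappa)$.
 This is \cite[Theorem 5.7]{AB23}.
\end{rmk}

\subsection{The case $k=3$}

The hypothesis of the next lemma corresponds to the property $(Prop_m)$ of \cite{AB23}.
The second step of its proof is a well-known special case of the Jacobson-Bourbaki correspondence \cite{Jac89}, which we prove directly.

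\begin{lm}
 \label{LmKey}
 Let $L$ and $M$ be Singer fields, and let $m \geq \max\{q^{h-1},2q-1\}$.
 Suppose that
 \[
  a_ib_i = c_i \qquad \text{for all } i \in [1,m],
 \]
 where the $a_i$ are distinct elements of $F^*$, the $b_i$ are distinct elements of $L^*$, and the $c_i$ are distinct elements of $M^*$.
 Then $M=F$.
\end{lm}

\begin{proof}
\emph{Step 1: a ring.}
A proper subspace of $\FF_q^h$ has fewer than $q^{h-1}$ non-zero vectors, so the $a_i$, $b_i$, and $c_i$ span $F$, $L$, and $M$ respectively over $\FF_q$.
As $Fb_i = Fc_i$, the fields $L$ and $M$ have the same left $F$-span
\[
 W = \sum_{i=1}^m Fb_i = \sum_{i=1}^m Fc_i.
\]
Being the span of each of them, $W$ is closed under right multiplication by $L$ and by $M$.
It is then closed under right multiplication by every $a_i = c_ib_i^{-1}$, and hence by $F$.
Since the elements of $W$ are sums of products from $F$ and $L$, it follows that $W$ is a ring.
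It contains $F$, $L$, and $M$.

\emph{Step 2: a common subfield.}
Let $\omega$ be a primitive element of $F$.
Right multiplication by $\omega$ is an $F$-linear operator on $R$.
Since $\varphi^u\omega = \omega^{q^u}\varphi^u$, the basis $1,\varphi,\dots,\varphi^{h-1}$ consists of eigenvectors with distinct eigenvalues.
The invariant subspace $W$ is therefore spanned by the powers of $\varphi$ that it contains.
By Step 1 these powers form a group, of order $r = \dim_F W$.
Its fixed field is $E = \FF_{q^s}$, with $rs=h$.
Now $E$ commutes with all of $W$, and in particular with the Singer fields $L$ and $M$.
So $E \subseteq L \cap M$, and both $L$ and $M$ have dimension $r$ over $E$.

\emph{Step 3: comparing coefficients.}
Renumber so that $b_1,\dots,b_r$ is an $F$-basis of $W$.
Then $c_1,\dots,c_r$ is one as well.
Being independent over $E \subseteq F$, these two lists are $E$-bases of $L$ and $M$.
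For $j \in [1,m]$, write $b_j = \sum_{i=1}^r \beta_ib_i$ and $c_j = \sum_{i=1}^r \gamma_ic_i$ with $\beta_i,\gamma_i \in E$.
The equation $a_jb_j=c_j$ becomes
\[
 \sum_{i=1}^r (a_j\beta_i)\, b_i = \sum_{i=1}^r (\gamma_ia_i)\, b_i,
\]
so $a_j\beta_i = \gamma_ia_i$ for every $i \leq r$.
Some $\beta_i$ is non-zero, and for this $i$ we get $a_j \in E^*a_i$.
Thus all $a_j$ lie in $E^*a_1 \cup \dots \cup E^*a_r$, and
\begin{equation}
 \label{EqCount}
 m \leq r(q^s-1).
\end{equation}

If $r \geq 2$, this contradicts the bound on $m$.
Indeed, for $s \geq 2$ we have $rq^s \leq q^{r-1+s} \leq q^{h-1}$.
For $s=1$ the right-hand side of (\ref{EqCount}) is $h(q-1)$.
This equals $2q-2$ if $h=2$, and is less than $q^{h-1}$ if $h \geq 3$, by induction from $3(q-1)<q^2$.
Hence $r=1$, so $W=F$ and $M=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmThree}]
Take the three given positions to be $1,2,3$, and put $C$ in standard form.
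For $i \in [4,n]$, set
\[
 a_i = f_{i2}, \qquad b_i = f_{i2}^{-1}f_{i3}, \qquad c_i = f_{i3},
\]
so that $a_ib_i=c_i$.
By Lemma \ref{LmRatio}(1), each of these three lists consists of $n-3$ distinct invertible maps.
By Lemma \ref{LmRatio}(2), applied with $(J,l) = (\{3\},1)$, $(\{1\},2)$, and $(\{2\},1)$, the lists lie in Singer fields $K$, $L$, and $M$ respectively.
We may assume that $K=F$.
The condition on $n$ says that $n-3 \geq \max\{q^{h-1},2q-1\}$, so $M=F$ by Lemma \ref{LmKey}.
Thus every $f_{ij}$ lies in $F$, and $C$ is linear.
\end{proof}

\begin{rmk}
 \label{RmkFour}
 If $q=h=2$, the invertible elements of $R$ form a group of order $6$, in which $F^*$ is normal.
 So $F$ is the only Singer field, and the last proof needs no condition on $n$.
\end{rmk}

\end{document}
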